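\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the volume difference lower bound]
{A short proof of the lower bound in the volume difference inequality for central sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannopoulos and Koldobsky asked whether the optimal constants
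$\gamma_{n,k}$ in the volume difference inequality for central sections
of codimension $k$ are uniformly bounded. J.~Tao answered in the negative
by proving $\gamma_{n,k}\ge c\sqrt{n/k}$. We give a short, self-contained
proof of this bound for all $1\le k<n$. It replaces the known multiscale
constructions by a linear combination of $3n$ fixed vectors with
independent symmetrized gamma coefficients. One pointwise estimate for
its characteristic function controls all sections.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 52A20, 52A40.

\smallskip
\noindent\textbf{Keywords:} Volume difference, central sections, random polytope, gamma distribution.
\end{abstract}

\maketitle

\section{Introduction}

For integers $1\le k<n$, denote by $G_{n,n-k}$ the Grassmannian of
subspaces of codimension $k$ in $\R^n$. A convex body is a compact convex
set with interior points, and it is origin-symmetric if it coincides with
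its reflection in the origin. The symbols $|K|$ and $|K\cap F|$, where
$F\in G_{n,n-k}$, stand for volume in dimensions $n$ and $n-k$. We use
$c$ and $C$ for positive absolute constants.

Busemann and Petty~\cite{BP} asked whether an origin-symmetric convex
body with smaller central hyperplane sections than another must have
smaller volume. This fails from dimension five on; see~\cite{GKS}. For
nested bodies the volumes are ordered automatically, and one may ask how
well the sections measure the gap between them. Let $\gamma_{n,k}$ be the
smallest $\gamma>0$ such that
\begin{equation}\label{eq:vd}
|K|^{(n-k)/n}-|L|^{(n-k)/n}
\le\gamma^k\max_{F\in G_{n,n-k}}\bigl(|K\cap F|-|L\cap F|\bigr)
\end{equation}
whenever $L\subset K$ are origin-symmetric convex bodies in $\R^n$. The
following is~\cite[Question~1.1]{GK}.

\begin{question}\label{q:GK}
Is $\sup_{n,k}\gamma_{n,k}$ finite?
\end{question}

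Restricted to homothetic pairs and $k=1$, this is the symmetric case of
Bourgain's slicing problem, which Klartag and Lehec~\cite{KLe} solved
affirmatively. For general pairs, Giannopoulos and
Koldobsky~\cite[Theorem~1.2 and Corollary~1.3]{GK} obtained
\[
\gamma_{n,k}\le\sqrt n,\qquad
\gamma_{n,k}\le C\sqrt{\frac nk}\Big(\log\frac{en}{k}\Big)^{3/2}
\]
from John's theorem and a distance estimate of Koldobsky, Paouris, and
Zymonopoulou~\cite{KPZ}.

Lower bounds come from the slicing problem for measures. There one looks
for a probability density on a symmetric convex body of volume one whose
integrals over all $F\in G_{n,n-k}$ are small. For $k=1$, Klartag and
Koldobsky~\cite{KK} reached $C\sqrt{(\log\log n)/n}$ with a Gaussian
mixture on two scales. Klartag and Livshyts~\cite{KLi} reached the optimal
$C/\sqrt n$ with an unbounded number of scales and a random rounding
argument; their example also underlies the recent work~\cite{KZ}. With
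one scale, Haddad~\cite{Haddad} obtained $(C\sqrt{k\log n/n})^k$ in
codimension $k$. Tao~\cite{Tao} expressed $\gamma_{n,k}$ in terms of such
densities and removed the logarithm from Haddad's bound. That proof
discretizes a sequence of balls by random rounding and sampling,
convolves the resulting measures, and estimates the volume of their
support by Maurey's lemma. It yields the following negative answer to
Question~\ref{q:GK}, which we prove again here.

\begin{theorem}[Tao~\cite{Tao}]\label{thm:main}
For all $n\ge2$ and $1\le k<n$,
\[
\gamma_{n,k}\ge c\sqrt{\frac nk},
\]
where $c>0$ is an absolute constant. One may take $c=10^{-6}$.
\end{theorem}

The new ingredient is the density. We fix vectors $v_1,\dots,v_{3n}$
whose symmetric convex hull $P$ has small volume, and such that every
unit vector has inner product of modulus at least one with $n$ of them.
We then form
\[
Y=\sum_{j=1}^{3n}(G_j-G_j')v_j,
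\]
where the $G_j,G_j'$ are independent gamma variables of shape $k/n$. By
the triangle inequality, $Y$ typically lies in $CkP$. By independence,
its characteristic function is at most $(1+|\xi|^2)^{-k}$, which is
integrable on every $k$-dimensional subspace. These two facts give the
required density after an auxiliary Gaussian smoothing. No nets,
concentration inequalities, or iteration over scales are needed, and the
same polytope and argument serve for every $k$.

The remaining ingredients have earlier sources, although we prove them
in full. The polytope and its volume estimate are of the type introduced
by Gluskin~\cite{Gluskin}. The inner product property is a form of the
theorem on Euclidean subspaces of $\ell_1^N$ of proportional
dimension~\cite{FLM,Kashin}, and Ball~\cite{Ball} used vectors of this
kind to construct a body with large projections. Gaussian mixtures on
random polytopes were brought to the slicing problem for measures
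in~\cite{KK}. The passage from densities to nested bodies is one half
of~\cite[Proposition~3.1]{Tao}. We keep the strategy of that proof and
shorten it by the smooth perturbation familiar from counterexamples to
the Busemann--Petty problem; see~\cite[Chapter~5]{Kbook}.

Section~\ref{sec:prelim} fixes notation and constructs the vectors $v_j$.
Section~\ref{sec:proof} contains the reduction to densities
(Proposition~\ref{prop:density}), the density itself
(Lemma~\ref{lem:gamma}), and the deduction of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $|x|$ be the Euclidean norm, $B_2^d$ the Euclidean unit ball of
$\R^d$, and $\omega_d$ its volume. Since
$\Gamma(1+s)\ge\int_s^\infty s^se^{-x}\dd x=(s/e)^s$ for $s>0$, we have
\begin{equation}\label{eq:stirling}
d!\ge(d/e)^d,\qquad
\omega_d=\frac{\pi^{d/2}}{\Gamma(1+d/2)}\le\Big(\frac{2\pi e}{d}\Big)^{d/2}.
\end{equation}

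An origin-symmetric convex body $K\subset\R^n$ is the unit ball of a norm
$\|\cdot\|_K$, and its radial function is
$\rho_K(\theta)=1/\|\theta\|_K$ for $\theta\in\sph$. If $F$ is a subspace
of dimension $d\ge1$, possibly $\R^n$ itself, and $f$ is continuous on
$K$, then
\begin{equation}\label{eq:polar}
\int_{K\cap F}f=\int_{\sph\cap F}\int_0^{\rho_K(\theta)}
f(r\theta)r^{d-1}\dd r\dd\theta,
\qquad
|K\cap F|=\frac1d\int_{\sph\cap F}\rho_K^{\,d}.
\end{equation}
Integrals over $F$ and $\sph\cap F$ refer to Lebesgue measure and surface
measure, the latter being counting measure when $d=1$.

\begin{lemma}\label{lem:vectors}
For every $n\ge2$ there are $v_1,\dots,v_{3n}\in\R^n$ with the following
properties.
\begin{enumerate}
\item[(a)] For each $\xi\in\R^n$, at least $n$ indices $j$ satisfy
$|\ip{v_j}{\xi}|\ge|\xi|$.
\item[(b)] The polytope $P=\conv\{\pm v_1,\dots,\pm v_{3n}\}$ satisfies
$|P|^{1/n}\le4000/\sqrt n$.
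\end{enumerate}
\end{lemma}

\begin{proof}
Take $v_j=100u_j$, where $u_1,\dots,u_{3n}$ are independent standard
Gaussian vectors. Almost surely any $n$ of them are linearly independent,
and we work on this event.

\textbf{Step~1.} Property (a) fails with probability less than $1/2$.

We use the customary device of conditioning on the constraints that
determine a vertex. Suppose that (a) fails at $\xi$. Then $\xi\ne0$, and
we may rescale so that $|\xi|=100$. There is a set $A$ of $2n$ indices
such that $\xi$ lies in the bounded polytope
\[
\{y\in\R^n:|\ip{u_j}{y}|\le1\text{ for all }j\in A\}.
\]
By convexity of the norm, this polytope has a vertex $w$ with
$|w|\ge100$. At least $n$ constraints are tight at a vertex. Hence there
are disjoint $n$-element sets $I,J\subset\{1,\dots,3n\}$ and signs
$(s_j)_{j\in I}$ such that the unique solution $w$ of the system
$\ip{u_j}{w}=s_j$, $j\in I$, satisfies
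\begin{equation}\label{eq:bad}
|w|\ge100,\qquad |\ip{u_j}{w}|\le1\quad\text{for all }j\in J.
\end{equation}
Fix $I$, $J$ and the signs, and condition on $(u_j)_{j\in I}$. This
determines $w$, and the $\ip{u_j}{w}$, $j\in J$, are then independent
centered Gaussian variables of variance $|w|^2$. Each lies in $[-1,1]$
with probability at most $1/|w|$. Thus \eqref{eq:bad} has probability at
most $100^{-n}$. There are at most $3^{3n}2^n=54^n$ choices of $I$, $J$
and the signs, and $0.54^n<1/2$.

\textbf{Step~2.} Property (b) fails with probability at most $1/2$.

Let $Q=\conv\{\pm u_1,\dots,\pm u_{3n}\}$. Carath\'eodory's theorem,
applied in a facet, writes each boundary point of $Q$ as a convex
combination of at most $n$ vertices. So $Q$ is covered by the
cross-polytopes $\conv\{\pm u_j:j\in I\}$, where $I$ runs over the
$n$-element sets of indices. Their volumes are
$2^n|\det(u_j)_{j\in I}|/n!$. Expanding the determinant gives
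$\E\det(u_1,\dots,u_n)^2=n!$. By the Cauchy--Schwarz inequality
and~\eqref{eq:stirling},
\[
\E|Q|\le\binom{3n}{n}\frac{2^n}{\sqrt{n!}}\le16^n\Big(\frac en\Big)^{n/2}.
\]
With probability at least $1/2$, the volume of $Q$ is at most twice this
bound. In that case $|Q|^{1/n}\le16\sqrt{2e/n}\le40/\sqrt n$, and
$P=100Q$ satisfies (b).

The two failure probabilities add up to less than one, so some
realization has both properties.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first show that \eqref{eq:vd} implies a slicing inequality for
densities, by differentiating it at $L=K$.

\begin{proposition}\label{prop:density}
Let $1\le k<n$, let $T\subset\R^n$ be an origin-symmetric convex body,
and let $f\ge0$ be even and continuous on $\R^n$. Then
\[
\frac{n-k}{n}\int_Tf\le\gamma_{n,k}^{\,k}\,|T|^{k/n}
\sup_{F\in G_{n,n-k}}\int_Ff .
\]
\end{proposition}

\begin{proof}
Put $m=n-k$ and fix $\varepsilon>0$. Let $K\subset T$ be the unit ball of
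the norm $\|x\|_T+\varepsilon|x|$, and write $\rho=\rho_K$.

\textbf{Step~1.} Every even continuous $h\ge0$ on $\sph$ satisfies
\begin{equation}\label{eq:linearized}
\frac mn\int_{\sph}\rho^{n+1}h
\le\gamma_{n,k}^{\,k}\,|K|^{k/n}
\sup_{F\in G_{n,m}}\int_{\sph\cap F}\rho^{m+1}h .
\end{equation}

Both sides are continuous in $h$ for the uniform norm, so we may assume
that $h$ is smooth. Extend $h$ to $\R^n$ by $h(r\theta)=rh(\theta)$,
$r\ge0$. At $\theta\in\sph$, the Hessian of $h$ annihilates $\theta$ by
homogeneity, while the Hessian of $|x|$ is the orthogonal projection onto
$\theta^\perp$. By compactness of the sphere, the Hessian of
$\varepsilon|x|+th(x)$ is therefore positive semidefinite on
$\R^n\setminus\{0\}$ for all small $t>0$. This function is then convex on
segments that miss the origin, and by continuity on all segments. It
follows that $\|x\|_K+th(x)$ is a norm. Its unit ball $L_t$ is contained
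in $K$ and has radial function $\rho/(1+t\rho h)$. For $d\in\{m,n\}$ we
get
\[
\frac{\rho^d-\rho_{L_t}^{\,d}}{d}=t\rho^{d+1}h+O(t^2)
\qquad\text{uniformly on }\sph.
\]
By~\eqref{eq:polar},
\begin{align*}
|K|^{m/n}-|L_t|^{m/n}
&=t\,\frac mn\,|K|^{-k/n}\int_{\sph}\rho^{n+1}h+O(t^2),\\
|K\cap F|-|L_t\cap F|
&=t\int_{\sph\cap F}\rho^{m+1}h+O(t^2),
\end{align*}
with the last error uniform in $F\in G_{n,m}$. Apply \eqref{eq:vd} to
$L_t\subset K$, divide by $t$, and let $t\downarrow0$ to
obtain~\eqref{eq:linearized}.

\textbf{Step~2.} We apply \eqref{eq:linearized} to the even, continuous,
nonnegative function
\[
h(\theta)=\rho(\theta)^{-m-1}\int_0^{\rho(\theta)}f(r\theta)r^{m-1}\dd r .
\]
Formula~\eqref{eq:polar} and the inequality $\rho(\theta)^k\ge r^k$ on
the range of integration give
\[
\int_{\sph\cap F}\rho^{m+1}h=\int_{K\cap F}f\le\int_Ff,
\qquad
\int_{\sph}\rho^{n+1}h\ge\int_Kf .
\]
Since $|K|\le|T|$, this proves the proposition with $\int_Kf$ in place of
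$\int_Tf$. As $\varepsilon\downarrow0$, the bodies $K$ increase to the
interior of $T$, so $\int_Kf\to\int_Tf$.
\end{proof}

We turn to the density. Recall that a gamma variable $G$ of shape $a>0$
has density $s^{a-1}e^{-s}/\Gamma(a)$ on $(0,\infty)$, mean $a$, and
characteristic function $(1-it)^{-a}$. For an independent copy $G'$ we
thus have
\begin{equation}\label{eq:gamma}
\E|G-G'|\le2a,\qquad \E e^{it(G-G')}=(1+t^2)^{-a}.
\end{equation}
A small shape keeps the coefficients small, and a large shape makes the
characteristic function decay quickly. The choice $a=k/n$ balances the
two.

\begin{lemma}\label{lem:gamma}
Let $P$ be the polytope of Lemma~\ref{lem:vectors}. For each $1\le k<n$
there is an even continuous probability density $f$ on $\R^n$ such that
\[
\int_{14kP}f\ge\frac12,\qquad
\sup_{F\in G_{n,n-k}}\int_Ff\le\frac{2\omega_k}{(2\pi)^k}.
\]
\end{lemma}

\begin{proof}
Let $G_j,G_j'$, $1\le j\le3n$, be gamma variables of shape $k/n$, and let
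$Z$ be a centered Gaussian vector with covariance $n^{-1}I_n$ and density
$\varphi$, all independent. Set
\[
Y=\sum_{j=1}^{3n}(G_j-G_j')v_j,\qquad f(x)=\E\,\varphi(x-Y).
\]
Then $f$ is the density of $Y+Z$. It is continuous by dominated
convergence, and even because $Y$ is symmetric.

\textbf{Step~1.} We bound the mass of $14kP$ from below.

By Lemma~\ref{lem:vectors}(a), the support function of $P$ is at least
$|\xi|$, so $B_2^n\subset P$. Also $\|v_j\|_P\le1$ for every $j$. The
triangle inequality and~\eqref{eq:gamma} give
\[
\E\|Y+Z\|_P\le3n\cdot\frac{2k}{n}+\E|Z|\le6k+1\le7k .
\]
By Markov's inequality, $Y+Z\in14kP$ with probability at least $1/2$.

\textbf{Step~2.} We bound the section integrals from above.

Independence, \eqref{eq:gamma}, and Lemma~\ref{lem:vectors}(a) show that,
for every $\xi\in\R^n$,
\begin{equation}\label{eq:key}
0<\E e^{i\ip{\xi}{Y}}
=\prod_{j=1}^{3n}\bigl(1+\ip{v_j}{\xi}^2\bigr)^{-k/n}
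\le\bigl(1+|\xi|^2\bigr)^{-k}.
\end{equation}
For $F\in G_{n,n-k}$ and $y\in\R^n$, direct Gaussian integration gives
\[
\int_F\varphi(x-y)\dd x
=\Big(\frac n{2\pi}\Big)^{k/2}e^{-n\operatorname{dist}(y,F)^2/2}
=\frac1{(2\pi)^k}\int_{F^\perp}e^{-|\xi|^2/(2n)}e^{i\ip{\xi}{y}}\dd\xi .
\]
Substitute $y=Y$ and take expectations. By Fubini's theorem
and~\eqref{eq:key},
\[
(2\pi)^k\int_Ff
\le\int_{\R^k}\frac{d\xi}{(1+|\xi|^2)^k}
\le\omega_k+k\omega_k\int_1^\infty r^{-k-1}\dd r=2\omega_k .
\qedhere
\]
\end{proof}

It remains to combine the two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:density}, with $T=14kP$ and the density of
Lemma~\ref{lem:gamma}, gives
\[
\gamma_{n,k}^{\,k}\ge\frac{n-k}{4n}
\bigg(\frac{2\pi}{14k\,|P|^{1/n}\,\omega_k^{1/k}}\bigg)^{k}.
\]
For all $1\le k<n$ we have $n/(n-k)\le1+k\le2^k$, so the first factor is
at least $8^{-k}$. Taking $k$-th roots and using
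Lemma~\ref{lem:vectors}(b) and~\eqref{eq:stirling}, we conclude that
\[
\gamma_{n,k}\ge\frac{2\pi}{112\,k}\cdot\frac{\sqrt n}{4000}\cdot
\sqrt{\frac{k}{2\pi e}}
\ge10^{-6}\sqrt{\frac nk}.
\qedhere
\]
\end{proof}

\end{document}
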